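\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ag}[1]{\langle #1\rangle}
\newcommand{\an}[2]{\|#1\|_{\underline{L}^2(#2)}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp estimates with infinitely many scales]{Sharp estimates for elliptic equations with infinitely many scales}
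\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider elliptic equations whose coefficient matrix is an infinite sum of periodic terms, where the $\ell$-th term oscillates at the scales $\e_1,\dots,\e_\ell$ and has Lipschitz norm at most $\delta_\ell$. We prove that interior and boundary Lipschitz estimates hold uniformly over all sequences of scales, with no separation, if $\sum_\ell \delta_\ell\,\ell\log\ell<\infty$. This condition is also necessary: whenever it fails, there is a solution with unbounded gradient, even for well-separated scales. For every summable $\delta$ we give matching upper and lower bounds for the logarithmic growth of gradient averages and for the $L^2$ convergence rate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
This paper concerns the Dirichlet problem
\begin{equation}\label{eq.main}
-\diver(A^\e\nabla u_\e)=f\quad\text{in }\Omega,\qquad u_\e=g\quad\text{on }\partial\Omega,
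\end{equation}
where $\Omega\subset\R^d$, $d\ge2$, is a bounded domain and $A^\e$ oscillates periodically at each scale of an infinite sequence $\e=(\e_1,\e_2,\dots)$. Such coefficients model hierarchical media, and related constructions appear in the theory of anomalous diffusion \cite{AV25}.

For one scale, the uniform Lipschitz estimate is due to Avellaneda and Lin \cite{AL87}. For finitely many separated scales, the qualitative theory is in \cite{AB96}, and convergence rates and Lipschitz estimates were obtained in \cite{NSX20,NXZ25}. Without separation, Niu and Zhuge proved uniform H\"older and $W^{1,p}$ estimates and conjectured the Lipschitz estimate \cite{NZ23,NZ24}. Their conjecture was recently proved, for H\"older continuous coefficients, by Niu, Wang, Xu and Zhuge \cite{NWXZ26}. In all these results the constants depend on the number of scales.

A quantitative theory for infinitely many scales was developed by Shen, Xu and Zhuge \cite{SXZ26}. Their Lipschitz estimates require a separation of the scales and a decay of the amplitudes. We show that no separation is needed, and we find the exact decay that is. We also find the sharp form of their convergence rate.

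\subsection{Set-ups and main results}
We use the framework of \cite{SXZ26}. Let $B_\ell(y_0,\dots,y_\ell)$, $\ell\ge0$, be $d\times d$ matrices defined on $\overline\Omega\times\R^{d\ell}$, and put
\[
A_n=\sum_{\ell=0}^nB_\ell,\qquad
A^\e(x)=\sum_{\ell=0}^\infty B_\ell\Big(x,\frac{x}{\e_1},\dots,\frac{x}{\e_\ell}\Big),\qquad \e_0=1 .
\]
Fix $\mu,\tau\in(0,1]$ and a nonnegative sequence $\delta=(\delta_\ell)_{\ell\ge0}$ with $\sum_\ell\delta_\ell\le\mu^{-1}$. We call $(B_\ell)$ \emph{admissible} if the following hold.
\begin{itemize}
\item Periodicity: $B_\ell$ is $\Z^d$-periodic in each of $y_1,\dots,y_\ell$.
\item Ellipticity: $\xi\cdot A_n\xi\ge\mu|\xi|^2$ for all $n\ge0$ and $\xi\in\R^d$.
\item Size and regularity:
\begin{equation}\label{cond.B}
|B_\ell|\le\delta_\ell,\qquad |B_\ell(y)-B_\ell(y')|\le\delta_\ell\Big(\sum_{j=0}^\ell|y_j-y_j'|\Big)^\tau .
\end{equation}
\end{itemize}
For $\tau=1$ this is the class of \cite{SXZ26}, up to a change of constants. Matrices carry the operator norm, and we call $a$ \emph{$\mu$-elliptic} if $\xi\cdot a\xi\ge\mu|\xi|^2$ and $|a|\le\mu^{-1}$. We write $[\delta]_\alpha=\sum_{\ell\ge1}\ell^\alpha\delta_\ell$ and $\|v\|_{\underline L^p(D)}=(\fint_D|v|^p)^{1/p}$. In the lower bounds we assume
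\begin{equation}\label{cond.norm}
\delta_0\ge1,\qquad\mu\le1/2,
\end{equation}
which can be arranged for any summable sequence by changing $\delta_0$ and $\mu$.

We begin with the convergence rate. Let $\widehat A_n(x)$ be obtained from $A_n$ by homogenizing $y_n,\dots,y_1$ in turn, and let $\widehat A=\lim_n\widehat A_n$. Let $u_0$ solve \eqref{eq.main} with $\widehat A$ in place of $A^\e$. Set
\[
S_\ell=\sum_{k=1}^\ell\frac{\e_k}{\e_{k-1}},\qquad \cR=\sum_{\ell=1}^\infty\delta_\ell\min\{1,S_\ell\}.
\]

\begin{theorem}\label{thm.rate}
Let $\Omega$ be a bounded $C^{1,1}$ domain, $\tau=1$ and $1>\e_1>\e_2>\cdots$.
\begin{enumerate}
\item[(i)] For every admissible $(B_\ell)$,
\[
\|u_\e-u_0\|_{L^2(\Omega)}\le C\,\cR\,\big(\|f\|_{L^2(\Omega)}+\|g\|_{H^{3/2}(\partial\Omega)}\big).
\]
\item[(ii)] Assume \eqref{cond.norm} and that all ratios $\e_{k-1}/\e_k$ are integers. There is an admissible $(B_\ell)$, depending on $\e$, such that $\|u_\e-u_0\|_{L^2(\Omega)}\ge c\,\cR$ for $f=1$, $g=0$.
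\end{enumerate}
The constants $C,c>0$ depend only on $d$, $\mu$ and $\Omega$.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.2]{SXZ26} it is assumed that $[\delta]_1<\infty$, and the rate is $\Lambda[\delta]_1\sup_k\e_k/\e_{k-1}$, with $\Lambda$ exponential in $[\delta]_1$. Since $\cR\le[\delta]_1\sup_k\e_k/\e_{k-1}$, part (i) contains that bound without the factor $\Lambda$. For $\e_k=m^{-k}$ we have $m\cR\to[\delta]_1$ as $m\to\infty$. So a rate linear in $\sup_k\e_k/\e_{k-1}$ holds uniformly over the class if and only if $[\delta]_1<\infty$.
\end{remark}

Our principal result is the Lipschitz estimate. Fix $p>d$, $\gamma\in(0,1)$ and $0<R\le1$, and write $D_r=\Omega\cap B(x_0,r)$, $\Delta_r=\partial\Omega\cap B(x_0,r)$. We treat two cases together:
\begin{itemize}
\item[(I)] $B(x_0,R)\subset\Omega$, so that $\Delta_R$ is empty, and we put $g=0$;
\item[(B)] $\Omega$ is a $C^{1,\gamma}$ domain, $x_0\in\partial\Omega$, and the boundary datum is extended to a function $g\in C^{1,\gamma}(\overline{D_R})$.
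\end{itemize}
Let $u\in H^1(D_R)$ be a weak solution of
\begin{equation}\label{eq.local}
-\diver(A^\e\nabla u)=f+\diver F\quad\text{in }D_R,\qquad u=g\quad\text{on }\Delta_R,
\end{equation}
and set
\[
\Gamma=R\|f\|_{\underline L^p(D_R)}+R^\gamma[F]_{C^{0,\gamma}(D_R)}+\|\nabla g\|_{L^\infty(D_R)}+R^\gamma[\nabla g]_{C^{0,\gamma}(D_R)}.
\]
The growth of $\nabla u$ is governed by
\[
W(r)=\sum_{\ell=1}^\infty\delta_\ell\min\Big\{\ell\log(\ell+1),\,\log\frac1r\Big\}\quad(0<r\le1),\qquad
W(0)=\sum_{\ell=1}^\infty\delta_\ell\,\ell\log(\ell+1).
\]

\begin{theorem}\label{thm.Lip}
Let $(B_\ell)$ be admissible and let $\e$ be any sequence of positive numbers. In both cases {\rm(I)} and {\rm(B)}, for $0<r\le R$,
\begin{equation}\label{est.growth}
\an{\nabla u}{D_r}\le Ce^{CW(r/R)}\big\{\an{\nabla u}{D_R}+\Gamma\big\}.
\end{equation}
If $W(0)<\infty$, then
\begin{equation}\label{est.Lip}
\|\nabla u\|_{L^\infty(D_{R/2})}\le Ce^{CW(0)}\big\{\an{\nabla u}{D_R}+\Gamma\big\}.
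\end{equation}
The constant $C$ depends only on $d,\mu,\tau,p,\gamma$ and, in case {\rm(B)}, on $\Omega$.
\end{theorem}

The corresponding results in \cite[Theorems 1.5 and 1.6]{SXZ26} assume that $\tau=1$, that $[\delta]_{1+\rho}<\infty$ for some $\rho>0$, that $\e_1$ is small, and that for some $N\ge1$
\begin{equation}\label{cond.sep}
\Big(\frac{\e_{k+1}}{\e_k}\Big)^N\le\frac{\e_{i+1}}{\e_i}\qquad\text{for all }k>i\ge0.
\end{equation}
Theorem \ref{thm.Lip} removes every condition on $\e$ and weakens the condition on $\delta$. The next theorem shows that the latter cannot be weakened further, even if the conditions on $\e$ are restored.

\begin{theorem}\label{thm.sharp}
Let $\Omega=B(0,1)$ and $\nu\in(0,1)$. There is a sequence $\e$ that satisfies $\e_k/\e_{k-1}\le\nu$ for all $k\ge1$ and \eqref{cond.sep} with $N=2$, and has the following property. For any $\mu,\tau,\delta$ as above with \eqref{cond.norm}, there are admissible symmetric matrices $(B_\ell)$ and a nonconstant solution $u\in H^1(\Omega)$ of $\diver(A^\e\nabla u)=0$ such that
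\[
\an{\nabla u}{B(0,r)}\ge C^{-1}e^{cW(r)}\an{\nabla u}{B(0,1)}\qquad\text{for all }0<r\le1 .
\]
Here $c=c(d,\mu)>0$ and $C=C(d,\mu,\nu)$. In particular, if $W(0)=\infty$, then $\nabla u$ is unbounded near the origin.
\end{theorem}

\begin{remark}
Taking $\delta_\ell=\ell^{-2}\log^{-2}(\ell+1)$ shows that the Lipschitz estimates of \cite{SXZ26} are false for $\rho=0$. Taking $\delta_0=\delta_n=1$ and all other $\delta_\ell=0$ shows that, for $n$ scales and large $n$, the best Lipschitz constant lies between $n^{cn}$ and $n^{Cn}$. For every summable $\delta$ we have $W(r)=o(\log(1/r))$, so \eqref{est.growth} and Morrey's theorem still give interior $C^\alpha$ estimates, uniform in $\e$, for all $\alpha<1$.
\end{remark}

The same proof applies to finitely many arbitrary frequencies under a Dini condition.

\begin{theorem}\label{thm.Dini}
Let $\cA(y_0,\dots,y_n)$ be $\mu$-elliptic and $\Z^d$-periodic in $y_1,\dots,y_n$. Suppose that
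\[
\mathcal D=\int_0^1\frac{\omega(\kappa)}{\kappa}\,d\kappa<\infty,\qquad
\omega(\kappa)=\sup\big\{|\cA(y)-\cA(y')|:\ \max_j|y_j-y_j'|\le\kappa\big\}.
\]
Then, for any $\lambda_1,\dots,\lambda_n\in\R^{d\times d}$, estimate \eqref{est.Lip} holds with $A^\e(x)$ replaced by $\cA(x,\lambda_1x,\dots,\lambda_nx)$ and $W(0)$ replaced by $(n+1)(1+\mathcal D)$.
\end{theorem}

For H\"older continuous $\cA$, the interior estimate is \cite[Theorem 1.1]{NWXZ26}, without the explicit constant. The possibility of a boundary version is also mentioned there. Continuity alone does not suffice, even for $n=0$ \cite{JMV09}.

\subsection{Key ideas in the proofs}\leavevmode

\smallskip
\noindent\textbf{Convergence rates.}
We follow the scheme of \cite{SXZ26} and homogenize one scale at a time. There the intermediate matrices are controlled by a recursion, which requires $[\delta]_1<\infty$. We estimate them instead in one step, from the multiscale cell problem.

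\smallskip
\noindent\textbf{Lipschitz estimates.}
Here we do not use reiterated homogenization. We show that at most radii $r$ the matrix $A^\e$ is uniformly close, in $B(x_0,r)$, to a matrix with a \emph{single} period $q\ll r$. For this it suffices that all the numbers $q/\e_j$, $j\le n$, be nearly integers. Whatever the scales are, a packing argument finds such a $q$ of the right size for all but $O(n\log(n/t))$ dyadic radii, where $t$ is the accuracy. Summing over the levels $t$ gives the function $W$. The classical periodic theory and an excess iteration in the manner of \cite{AS16,S17} then finish the proof.

Approximation of linear flows by periodic ones is classical in dynamics \cite{L92}. It was brought into multiscale homogenization in \cite{NZ24}, where Dirichlet's theorem is used to split off one scale at a time. Counting exceptional dyadic scales, and iterating with a constant matrix that depends on the radius, are also central in \cite{NWXZ26}. That paper counts Fourier frequencies and relies on a Littlewood--Paley analysis of correctors and on the $W^{1,p}$ estimate of \cite{NZ24}. We count return times instead. This needs no induction on $n$ and gives the sharp dependence on $n$.

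\smallskip
\noindent\textbf{Optimality.}
For randomly chosen scales, the orbit $x\mapsto(x/\e_1,\dots,x/\e_\ell)$ does not return near itself over about $\ell\log\ell$ dyadic scales. Over this range $B_\ell$ can be prescribed freely along the orbit, and we make it a coefficient of Gilbarg--Serrin type \cite{GS56}.

Section \ref{sec.rate} contains the proof of Theorem \ref{thm.rate}. The periodic approximation is constructed in Section \ref{sec.per} and is used in Section \ref{sec.Lip} to prove Theorems \ref{thm.Lip} and \ref{thm.Dini}. Theorem \ref{thm.sharp} is proved in Section \ref{sec.sharp}.

\section{Convergence rates}\label{sec.rate}

\subsection{Stability of reiterated homogenization}
Fix $0\le k\le n$. For a periodic $\mu$-elliptic matrix $a(y_{k+1},\dots,y_n)$, let $\cH(a)$ be the constant matrix obtained by homogenizing $y_n,\dots,y_{k+1}$ in turn. Write $\Ag{\cdot}$ for the mean over $\T^{d(n-k)}$. Let $\cV\subset L^2(\T^{d(n-k)};\R^d)$ be the closed span of the fields $\nabla_{y_j}\phi(y_{k+1},\dots,y_j)$, where $k<j\le n$ and $\phi$ is smooth and periodic. Its elements have mean zero. We use the cell formula of \cite{AB96}:
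\begin{equation}\label{eq.cell}
\cH(a)\xi=\Ag{a(\xi+v)},\qquad\text{where } v\in\cV\text{ and } a(\xi+v)\perp\cV .
\end{equation}
To verify it, let $a^n=a,\ a^{n-1},\dots,a^k=\cH(a)$ be the successive matrices, and let $\chi_j$ be the corrector of $a^j$ in $y_j$. Put $\xi_k=\xi$ and $\xi_j=(I+\nabla_{y_j}\chi_j)\xi_{j-1}$. Then $v=\xi_n-\xi\in\cV$. The mean of $a\xi_n$ over $y_{j+1},\dots,y_n$ is $a^j\xi_j$, which is divergence free in $y_j$ for $j>k$. This gives \eqref{eq.cell}.

\begin{lemma}\label{lem.stab}
Let $a=a_0+T$ and $a'=a_0'+T'$ be $\mu$-elliptic, where $a_0,a_0'$ are constant and $|T|,|T'|\le\mu^{-1}$. Then $\cH(a)$ is $\mu^3$-elliptic, $|\cH(a)-a_0|\le C\|T\|_\infty$, and
\[
\big|(\cH(a)-a_0)-(\cH(a')-a_0')\big|\le C\|T-T'\|_\infty+C\|T\|_\infty|a_0-a_0'|,
\]
where $C$ depends only on $\mu$.
\end{lemma}

\begin{proof}
Let $|\xi|=1$, and let $v,v'$ be given by \eqref{eq.cell} for $a,a'$. We have $\xi\cdot\cH(a)\xi=\Ag{a(\xi+v)\cdot(\xi+v)}$. It follows that $\|\xi+v\|_{L^2}\le\mu^{-2}$ and that $\cH(a)$ is $\mu^3$-elliptic. Since $\Ag{v}=0$,
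\[
(\cH(a)-a_0)\xi=\Ag{T(\xi+v)},
\]
which gives the first bound. Testing both cell problems with $v'-v$, we get
\[
\Ag{a'(v'-v)\cdot(v'-v)}=\Ag{(a-a')(\xi+v)\cdot(v'-v)},
\]
so $\|v'-v\|_{L^2}\le C\|a-a'\|_\infty$. The difference to be estimated, applied to $\xi$, equals $\Ag{(T-T')(\xi+v')}+\Ag{T(v-v')}$. The last bound follows.
\end{proof}

With $a_0=a_0'=0$, the lemma shows that $\widehat A_n$ converges uniformly and that
\begin{equation}\label{est.tail}
\|\widehat A-\widehat A_n\|_\infty\le C\sum_{\ell>n}\delta_\ell .
\end{equation}

\subsection{The upper bound}
We need the following one-step estimate.

\begin{lemma}[{\cite[Theorem 3.6]{SXZ26}}]\label{lem.onestep}
Let $\Omega$ be a bounded $C^{1,1}$ domain. Let $E=E_0(x)+E_1(x,y)$ be periodic in $y$ and Lipschitz in $x$, with $\xi\cdot E\xi\ge\mu'|\xi|^2$ and $\|E_0\|_\infty+\|E_1\|_\infty\le1/\mu'$. For $0<q\le1$, let $v_q$ and $v_0$ solve \eqref{eq.main} with coefficients $E(x,x/q)$ and $\widehat E(x)$, respectively. Then
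\[
\|v_q-v_0\|_{L^2(\Omega)}\le C(X+X^2)\big(\|f\|_{L^2(\Omega)}+\|g\|_{H^{3/2}(\partial\Omega)}\big),
\]
where $X=q\{(1+\|\nabla_xE\|_\infty)\|E_1\|_\infty+\|\nabla_xE_1\|_\infty\}$ and $C=C(d,\mu',\Omega)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm.rate}(i)]
Assume that $\|f\|_{L^2}+\|g\|_{H^{3/2}}=1$, and let $n\ge0$ satisfy $S_n\le1$, where $S_0=0$. For $0\le k\le n$, let $A_n^k(y_0,\dots,y_k)$ be obtained from $A_n$ by homogenizing $y_n,\dots,y_{k+1}$. Let $u^k$ solve \eqref{eq.main} with coefficient $A_n^k(x,x/\e_1,\dots,x/\e_k)$. By \eqref{est.tail} and the energy estimate,
\begin{equation}\label{est.trunc}
\|u_\e-u^n\|_{L^2}+\|u^0-u_0\|_{L^2}\le C\sum_{\ell>n}\delta_\ell .
\end{equation}

Let $1\le k\le n$ and $\bar\delta_k=\sum_{\ell=k}^n\delta_\ell$. Apply Lemma \ref{lem.stab} with $a_0=A_{k-1}$ and $T=\sum_{\ell=k}^nB_\ell$, regarding $y_0,\dots,y_k$ as parameters. It shows that $G=A_n^k-A_{k-1}$ satisfies
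\[
|G|\le C\bar\delta_k,\qquad|G(y)-G(y')|\le C\bar\delta_k\sum_{j=0}^k|y_j-y_j'| .
\]
Since $S_n\le1$, we have
\[
\sum_{j=0}^{k-1}\frac{\e_{k-1}}{\e_j}\le1+\sum_{j=0}^{k-2}\frac{\e_{j+1}}{\e_j}\le2 .
\]
Now use Lemma \ref{lem.onestep} with $q=\e_k$ and
\[
E_0(x)=A_{k-1}\Big(x,\frac x{\e_1},\dots,\frac x{\e_{k-1}}\Big),\qquad
E_1(x,y)=G\Big(x,\frac x{\e_1},\dots,\frac x{\e_{k-1}},y\Big).
\]
The preceding bounds give $X\le C\bar\delta_k\,\e_k/\e_{k-1}\le C$. Therefore
\[
\|u^n-u^0\|_{L^2}\le\sum_{k=1}^n\|u^k-u^{k-1}\|_{L^2}\le C\sum_{k=1}^n\bar\delta_k\frac{\e_k}{\e_{k-1}}=C\sum_{\ell=1}^n\delta_\ell S_\ell .
\]
Add \eqref{est.trunc} and take the largest $n$ with $S_n\le1$. If there is no largest one, let $n\to\infty$.
\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of Theorem \ref{thm.rate}(ii)]
Let $m_k=\e_{k-1}/\e_k$, and let $y_k^1$ denote the first coordinate of $y_k$. Define
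\[
\phi_\ell=\sum_{k=1}^\ell\frac1{m_k}\dist(y_k^1-m_ky_{k-1}^1,\Z),\qquad B_0=I,\qquad B_\ell=\frac{\delta_\ell}2\min\{1,\phi_\ell\}\,I .
\]
The function $\phi_\ell$ is periodic in $y_1,\dots,y_\ell$ and $2$-Lipschitz in each variable, so $(B_\ell)$ is admissible. It vanishes when $y_k=x/\e_k$ for all $k$. Hence $A^\e=I$.

Fix $y_0$ and average over the other variables. Since $0\le\phi_\ell\le S_\ell/2$ and $\Ag{\phi_\ell}=S_\ell/4$,
\[
\Ag{\min\{1,\phi_\ell\}}\ge\min\{1,2/S_\ell\}\Ag{\phi_\ell}\ge\tfrac14\min\{1,S_\ell\}.
\]
Write $A_n=(1+b)I$, so that $1\le1+b\le\mu^{-1}$. By \eqref{eq.cell} and the Cauchy--Schwarz inequality, for $|\xi|=1$,
\[
\xi\cdot\widehat A_n\xi=\Ag{(1+b)|\xi+v|^2}\ge\Ag{(1+b)^{-1}}^{-1}\ge(1-\mu\Ag b)^{-1}\ge1+\mu\Ag b .
\]
Letting $n\to\infty$ gives $\xi\cdot\widehat A\xi\ge1+\mu\cR/8$. With $f=1$ and $g=0$, we obtain
\[
\Big(1+\frac{\mu\cR}8\Big)\|\nabla u_0\|_{L^2}^2\le\int_\Omega u_0=\int_\Omega\nabla u_\e\cdot\nabla u_0\le\|\nabla u_\e\|_{L^2}\|\nabla u_0\|_{L^2}.
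\]
Thus $\int u_0\le(1+\mu\cR/8)^{-1}\|\nabla u_\e\|_{L^2}^2$. Moreover $\|\nabla u_\e\|_{L^2}^2=\int u_\e$ is a positive number that depends only on $\Omega$. Since $\cR\le\mu^{-1}$, we conclude that $\int(u_\e-u_0)\ge c\cR$.
\end{proof}

\section{Periodic approximation}\label{sec.per}

\subsection{Return times}
For $z\in\R^m$ write $\|z\|_\T=\min_{k\in\Z^m}|z-k|_\infty$. The next lemma rests on the familiar pigeonhole argument for subset sums. What matters is that the bound does not depend on $\alpha$.

\begin{lemma}\label{lem.return}
Let $\alpha\in\R^m$ and $0<\zeta<1$. For all but at most $m\log_2(1/\zeta)$ integers $k$, there is a real number $q\in[4^k,4^{k+1}]$ with $\|q\alpha\|_\T\le\zeta$.
\end{lemma}

\begin{proof}
Let $k_1<\dots<k_J$ be integers for which there is no such $q$. Put $t_i=2\cdot4^{k_i}$, and $t_S=\sum_{i\in S}t_i$ for $S\subset\{1,\dots,J\}$. Let $S\ne S'$, and let $i$ be the largest element of their symmetric difference. Since $\sum_{j<i}t_j\le t_i/3$,
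\[
|t_S-t_{S'}|\in\big[\tfrac23t_i,\tfrac43t_i\big]\subset[4^{k_i},4^{k_i+1}].
\]
Hence $\|t_S\alpha-t_{S'}\alpha\|_\T>\zeta$. The $2^J$ cubes of side $\zeta$ centered at the points $t_S\alpha$ are therefore disjoint in $\T^m$, and so $2^J\zeta^m\le1$.
\end{proof}

\subsection{Counting the exceptional radii}
We now work in a more general setting. Let $\cA$ be a $\mu$-elliptic matrix that is continuous on the compact space $\overline\Omega\times(\T^d)^{\N}$. Let $\lambda_j\in\R^{d\times d}$ be arbitrary, and put
\begin{equation}\label{def.A}
A(x)=\cA(x,\lambda_1x,\lambda_2x,\dots).
\end{equation}
Regard $\cA$ as a periodic function of $y_j\in\R^d$, $j\ge1$. For $0<t\le1$ define
\begin{align*}
\Theta(n,\kappa)&=\sup\big\{|\cA(y)-\cA(y')|:\ |y_j-y_j'|\le\kappa\text{ for }0\le j\le n\big\},\\
\cN(t)&=\inf\big\{(n+1)\log(1/\kappa):\ n\ge0,\ 0<\kappa\le t/2,\ \Theta(n,\kappa)\le t\big\}.
\end{align*}
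The function $\cN$ is finite and nonincreasing, and it does not depend on the $\lambda_j$.

Fix $x_0\in\overline\Omega$ and $\sigma\in(0,1)$. We measure the distance from $A$ to the periodic matrices at radius $r$ by
\begin{equation}\label{def.eta}
\eta(r)=\inf\big\{\|A-a\|_{L^\infty(D_r)}+(q/r)^\sigma\big\}.
\end{equation}
The infimum is over all $q\in(0,r]$ and all $\mu$-elliptic, $q\Z^d$-periodic matrices $a$. Taking $a$ constant shows that $\eta\le2\mu^{-1}$.

\begin{lemma}\label{lem.sum}
For $0<R\le1$ and every integer $m\ge0$,
\[
\sum_{0\le k<m}\eta(4^{-k}R)\le C\int_0^1\min\{m,\cN(t)\}\,dt,\qquad C=C(d,\mu,\sigma).
\]
\end{lemma}

\begin{proof}
Let $r_k=4^{-k}R$. We claim that for $0<t\le1$,
\begin{equation}\label{est.count}
\#\{k\ge0:\ \eta(r_k)>2t\}\le C\cN(t).
\end{equation}
Take $n$ and $\kappa\le t/2$ with $\Theta(n,\kappa)\le t$. Choose the integer $i$ with $4^{-i}\le\kappa^{1/\sigma}<4^{1-i}$, and put $\zeta=\kappa^{1+1/\sigma}/(16d)$. Apply Lemma \ref{lem.return} to the vector in $\R^{nd^2}$ formed by the entries of $R\lambda_1,\dots,R\lambda_n$. For all but $nd^2\log_2(1/\zeta)$ values of $k$, we obtain a number $q$ and integer matrices $Z_j$ with
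\[
4^{-i-1}r_k\le q\le4^{-i}r_k,\qquad|q\lambda_j-Z_j|\le d\zeta\quad(1\le j\le n).
\]
We also discard the values of $k$ with $r_k>\kappa$. Altogether at most $C(n+1)\log(1/\kappa)$ values are excluded.

For each remaining $k$, define
\[
a(x)=\cA\big(x_0,z_1(x),\dots,z_n(x),0,0,\dots\big),\qquad z_j(x)=\lambda_jx_0+q^{-1}Z_j(x-x_0).
\]
This matrix is $\mu$-elliptic and $q\Z^d$-periodic. If $x\in D_{r_k}$, then $|x-x_0|\le\kappa$ and
\[
|\lambda_jx-z_j(x)|\le d\zeta\,\frac{r_k}q\le16d\zeta\kappa^{-1/\sigma}=\kappa\qquad(1\le j\le n).
\]
Hence $|A-a|\le\Theta(n,\kappa)\le t$ in $D_{r_k}$. Also $(q/r_k)^\sigma\le\kappa\le t$, so $\eta(r_k)\le2t$. Taking the infimum over $(n,\kappa)$ proves \eqref{est.count}.

Finally, let $J(t)=\#\{0\le k<m:\eta(r_k)>2t\}$. This function is nonincreasing, so
\[
\sum_{0\le k<m}\eta(r_k)=2\int_0^{1/\mu}J(t)\,dt\le\frac2\mu\int_0^1J(t)\,dt .
\]
By \eqref{est.count}, $J(t)\le C\min\{m,\cN(t)\}$ on $(0,1]$.
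\end{proof}

\section{Interior and boundary Lipschitz estimates}\label{sec.Lip}

Theorems \ref{thm.Lip} and \ref{thm.Dini} will follow from the next result.

\begin{theorem}\label{thm.general}
Let $A$ be given by \eqref{def.A}, and let $u$ solve \eqref{eq.local} with $A$ in place of $A^\e$. Then \eqref{est.growth} and \eqref{est.Lip} hold with $W$ replaced by
\[
W_\cA(r)=\int_0^1\min\{\log(1/r),\cN(t)\}\,dt,\qquad W_\cA(0)=\int_0^1\cN(t)\,dt .
\]
The constant $C$ depends only on $d,\mu,p,\gamma$ and, in case {\rm(B)}, on $\Omega$.
\end{theorem}

\subsection{Reductions}
In case (B), let $(x',x_d)$ be orthonormal coordinates centered at $x_0$, with $x_d$ along the inner normal. They are used only to describe the boundary. There are $r_0,L>0$, depending only on $\Omega$, such that $D_{r_0}$ is the part of $B(x_0,r_0)$ where $x_d>\psi(x')$, with
\[
\psi(0)=0,\qquad\nabla\psi(0)=0,\qquad[\nabla\psi]_{C^{0,\gamma}}\le L,\qquad Lr_0^\gamma\le1/100 .
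\]
To prove \eqref{est.growth} we may assume $R\le r_0$, at the cost of a constant depending on $\Omega$. In both cases the rescaled sets $r^{-1}D_r$, $r\le R$, are then star-shaped with respect to a ball of radius $1/10$. So they are Lipschitz domains whose character depends only on $d$.

Let $g_0$ be the first-order Taylor polynomial of $g$ at $x_0$. Replace $u$ by $u-(g-g_0)$, and $F$ by $F-F(x_0)+A\nabla(g-g_0)$. This changes $\nabla u$ by at most $\Gamma$. Keeping the original value of $\Gamma$, we may thus assume that $u=g_0$ on $\Delta_R$, that $|\nabla g_0|\le\Gamma$, and that
\begin{equation}\label{est.data}
r\an{f}{D_r}+\|F\|_{L^\infty(D_r)}\le C(r/R)^{\gamma_1}\Gamma\qquad(0<r\le R),
\end{equation}
where $\gamma_1=\min\{\gamma,1-d/p\}$.

In case (I), let $\cP$ be the set of all affine functions. In case (B), let $\cP=\{g_0+bx_d:b\in\R\}$. Let $P_r$ minimize $\an{u-P}{D_r}$ over $P\in\cP$, and put
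\[
H(r)=r^{-1}\an{u-P_r}{D_r},\qquad h(r)=|\nabla P_r|,\qquad\Phi(r)=H(r)+h(r)+\Gamma .
\]
For $0<r\le R$ and $0<\theta<1$ we have
\begin{gather}
\an{\nabla u}{D_{r/2}}\le C\Phi(r),\qquad\Phi(R)\le C\big\{\an{\nabla u}{D_R}+\Gamma\big\},\label{est.Cacc}\\
h(\theta r)\le h(r)+C_\theta H(r).\label{est.h}
\end{gather}
Indeed, every affine function $Q$ satisfies $r|\nabla Q|\le C\an{Q}{D_r}$. Applied to $P_{\theta r}-P_r$ at radius $\theta r$, this gives \eqref{est.h}. Together with the Caccioppoli and Poincar\'e inequalities it also gives \eqref{est.Cacc}. These inequalities are applied to $u$ minus a constant in case (I), and to $u-g_0$ in case (B).

\subsection{Approximation}
We use two classical facts. The first is Meyers' estimate \cite{M63}. There is $s=s(d,\mu)>2$ for which the global $W^{1,s}$ estimate for the Dirichlet problem, and its local version up to the boundary, hold in the domains $r^{-1}D_r$ for all $\mu^3$-elliptic matrices. From now on we take $\sigma=\frac12-\frac1s$ in \eqref{def.eta}.

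The second is the periodic error estimate; see \cite[Theorem 3.1 and Remark 3.1]{NSX20}, restated in \cite[Theorem 2.1]{NZ24}. Let $U$ be a bounded Lipschitz domain and $U_t=\{x\in U:\dist(x,\partial U)<t\}$. Let $a$ be $\mu$-elliptic and $q\Z^d$-periodic, $q\le1$, with homogenized matrix $\widehat a$. If $\diver(a\nabla v)=\diver(\widehat a\nabla w)=0$ in $U$ and $v-w\in H_0^1(U)$, then
\[
\|v-w\|_{L^2(U)}\le C\big\{q\|\nabla w\|_{L^2(U)}+q\|\nabla^2w\|_{L^2(U\setminus U_{3q})}+\|\nabla w\|_{L^2(U_{4q})}\big\}.
\]
Here $C$ depends only on $d$, $\mu$, and the diameter and Lipschitz character of $U$. By interior estimates for $w$ and H\"older's inequality,
\[
\|\nabla^2w\|_{L^2(U\setminus U_{3q})}\le C\Big\|\frac{\nabla w}{\dist(\cdot,\partial U)}\Big\|_{L^2(U\setminus U_q)}\le Cq^{\sigma-1}\|\nabla w\|_{L^s(U)},
\]
and $\|\nabla w\|_{L^2(U_{4q})}\le Cq^\sigma\|\nabla w\|_{L^s(U)}$. For the domains above, the global Meyers estimate therefore yields
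\begin{equation}\label{est.periodic}
\|v-w\|_{L^2(U)}\le Cq^\sigma\|\nabla v\|_{L^s(U)}.
\end{equation}

Put $e(r)=\eta(r)+(r/R)^{\gamma_1}$.

\begin{lemma}\label{lem.approx}
For each $0<r\le R$ there are a constant $\mu^3$-elliptic matrix $\widehat a$ and a solution of $\diver(\widehat a\nabla w)=0$ in $D_{r/4}$, with $w=g_0$ on $\Delta_{r/4}$, such that
\[
r^{-1}\an{u-w}{D_{r/4}}\le Ce(r)\Phi(r).
\]
\end{lemma}

\begin{proof}
Choose $a$ and $q$ in \eqref{def.eta} with $\|A-a\|_{L^\infty(D_r)}+(q/r)^\sigma\le e(r)$. Let $v$ solve $\diver(a\nabla v)=0$ in $D_{r/2}$ with $v-u\in H^1_0(D_{r/2})$. Then
\[
\diver\big(a\nabla(v-u)\big)=\diver\big((A-a)\nabla u+F\big)+f .
\]
The energy estimate, \eqref{est.data} and \eqref{est.Cacc} give
\[
r^{-1}\an{v-u}{D_{r/2}}+\an{\nabla(v-u)}{D_{r/2}}\le Ce(r)\Phi(r).
\]
As $e(r)\le C$, we have $\an{\nabla v}{D_{r/2}}\le C\Phi(r)$. Since $v=g_0$ on $\Delta_{r/2}$, the local Meyers estimate gives $\|\nabla v\|_{\underline L^s(D_{r/4})}\le C\Phi(r)$.

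Let $w$ solve $\diver(\widehat a\nabla w)=0$ in $D_{r/4}$ with $w-v\in H_0^1(D_{r/4})$. After rescaling, \eqref{est.periodic} gives $r^{-1}\an{v-w}{D_{r/4}}\le C(q/r)^\sigma\Phi(r)$. The lemma follows from the triangle inequality.
\end{proof}

\subsection{Iteration across all scales}

\begin{lemma}\label{lem.decay}
There is an integer $j_0\ge2$, depending only on $d,\mu,\gamma$, such that with $\theta=4^{-j_0}$,
\[
H(\theta r)\le\tfrac12H(r)+Ce(r)\Phi(r)\qquad\text{for }0<r\le R .
\]
\end{lemma}

\begin{proof}
Let $w$ be given by Lemma \ref{lem.approx}. The function $\varphi=w-P_r$ solves $\diver(\widehat a\nabla\varphi)=0$ in $D_{r/4}$. In case (B), write $P_r=g_0+bx_d$. Then $\varphi=-b\psi(x')$ on $\Delta_{r/4}$, and $|b|Lr^\gamma\le(r/R)^\gamma\Phi(r)$. The interior or boundary Schauder estimate for constant coefficients therefore gives
\[
r^\gamma[\nabla w]_{C^{0,\gamma}(D_{r/8})}\le Cr^{-1}\an{\varphi}{D_{r/4}}+C(r/R)^\gamma\Phi(r)\le CH(r)+Ce(r)\Phi(r),
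\]
where the constant in front of $H(r)$ depends only on $d,\mu,\gamma$.

Let $Q$ be the first-order Taylor polynomial of $w$ at $x_0$. Then $Q\in\cP$: in case (B), the value and the tangential gradient of $\varphi$ vanish at $x_0$. For $\theta\le1/16$ it follows that
\[
H(\theta r)\le\frac{\an{u-w}{D_{\theta r}}+\an{w-Q}{D_{\theta r}}}{\theta r}\le C\theta^\gamma H(r)+C_\theta e(r)\Phi(r).
\]
Choose $j_0$ so that $C\theta^\gamma\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.general}]
Let $\rho_i=\theta^iR$, and let $C_1\ge1$ be the constant in \eqref{est.h} for this $\theta$. Put
\[
Y_i=h(\rho_i)+2C_1H(\rho_i)+\Gamma,\qquad\text{so that}\quad\Phi(\rho_i)\le Y_i\le2C_1\Phi(\rho_i).
\]
By \eqref{est.h} and Lemma \ref{lem.decay}, $Y_{i+1}\le(1+Ce(\rho_i))Y_i$. The terms $(\rho_i/R)^{\gamma_1}$ are summable, so Lemma \ref{lem.sum} gives
\[
Y_i\le CY_0\exp\Big(C\sum_{0\le k<ij_0}\eta(4^{-k}R)\Big)\le CY_0\exp\Big(C\int_0^1\min\{ij_0,\cN(t)\}\,dt\Big).
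\]
If $\rho_{i+1}/2<r\le\rho_i/2$, then $ij_0\le\log(R/r)$, and $\an{\nabla u}{D_r}\le CY_i$ by \eqref{est.Cacc}. Bounding $Y_0$ by \eqref{est.Cacc}, we obtain \eqref{est.growth} with $W_\cA$ for $r\le R/2$. The range $R/2<r\le R$ is trivial.

Now suppose that $W_\cA(0)<\infty$, and let $x\in D_{R/2}$ be a Lebesgue point of $\nabla u$. Put $\rho=\dist(x,\partial\Omega)$. If $\rho\ge R/8$, which always holds in case (I), apply the interior estimate in $B(x,R/8)$ and let $r\to0$. Otherwise, let $x^*\in\partial\Omega$ be a point nearest to $x$. Apply the boundary estimate at $x^*$ between the radii $R/4$ and $2\rho$. Then apply the interior estimate in $B(x,\rho)\subset\Omega\cap B(x^*,2\rho)$ and let $r\to0$. In each of these balls the data are bounded by $C\Gamma$, because $p>d$. This proves \eqref{est.Lip} with $W_\cA(0)$.
\end{proof}

It remains to estimate $\cN$.

\begin{proof}[Proof of Theorem \ref{thm.Lip}]
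Take $\cA=\sum_\ell B_\ell$ and $\lambda_j=\e_j^{-1}I$. By \eqref{cond.B},
\[
\Theta(n,\kappa)\le\mu^{-1}\big((n+1)\kappa\big)^\tau+2\sum_{\ell>n}\delta_\ell .
\]
Let $n=n(t)$ be the least $n\ge0$ with $\sum_{\ell>n}\delta_\ell\le t/4$, and take $\kappa=(\mu t/2)^{1/\tau}/(n+1)$. Then $\kappa\le t/2$ and $\Theta(n,\kappa)\le t$. Hence
\[
\cN(t)\le C(n+1)\log\frac{2(n+1)}t\le Ct^{-1/2}\log\frac2t+Cn\log(n+1),
\]
as one sees by considering $n+1\le t^{-1/2}$ and $n+1>t^{-1/2}$ separately. The first term on the right is integrable on $(0,1)$. For $\ell\ge1$, the set $\{t:n(t)=\ell\}$ has measure at most $4\delta_\ell$. Therefore $W_\cA(r)\le C+CW(r)$ for $0\le r\le1$, and Theorem \ref{thm.general} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.Dini}]
Here $\Theta(n,\kappa)=\omega(\kappa)$. Let $j(t)$ be the least $j\ge1$ with $\omega(2^{-j})+2^{1-j}\le t$. Then $\cN(t)\le(n+1)j(t)$, and
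\[
\int_0^1j(t)\,dt=\sum_{j\ge0}\big|\{t\in(0,1):j(t)>j\}\big|\le1+\sum_{j\ge1}\big(\omega(2^{-j})+2^{1-j}\big)\le3+\frac{\mathcal D}{\log2}.
\]
The result follows from Theorem \ref{thm.general}.
\end{proof}

\section{Optimality of the Lipschitz estimates}\label{sec.sharp}

\subsection{Choice of the scales}
Let $K=\max\{8,2/\nu\}$ and $\Lambda_j=K^j(j!)^{1/4}$. We will choose $\e_j^{-1}\in[\Lambda_j,2\Lambda_j]$. Any such choice satisfies
\[
\tfrac12Kj^{1/4}\le\e_{j-1}/\e_j\le2Kj^{1/4}\qquad(j\ge1).
\]
Thus $\e_j/\e_{j-1}\le\nu$. Since $K^2/4\ge2K$, condition \eqref{cond.sep} holds with $N=2$.

\begin{lemma}\label{lem.random}
There are $n_0=n_0(K)\ge1$ and numbers $\e_j^{-1}\in[\Lambda_j,2\Lambda_j]$ such that
\begin{equation}\label{est.embed}
\sum_{j=1}^{2n}\|t/\e_j\|_\T\ge\min\{1,\Lambda_nt\}\qquad\text{for all }n\ge n_0\text{ and }0\le t\le2 .
\end{equation}
\end{lemma}

\begin{proof}
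If $t\le1/(4\Lambda_n)$, the term $j=n$ equals $t/\e_n\ge\Lambda_nt$. It is therefore enough to arrange that
\[
\phi_n(t):=\sum_{j=n+1}^{2n}\|t/\e_j\|_\T\ge1\qquad\text{on }I_n=[1/(4\Lambda_n),2].
\]
Let the $\e_j^{-1}$ be independent and uniformly distributed in $[\Lambda_j,2\Lambda_j]$. For $t\in I_n$ and $j>n$, the variable $t/\e_j$ is uniform on an interval of length at least $1$. Hence $\|t/\e_j\|_\T$ has a density bounded by $4$. The simplex $\{z\in[0,\infty)^n:\sum z_j\le2\}$ has volume $2^n/n!$, so
\[
\mathbb P\big(\phi_n(t)\le2\big)\le8^n/n! .
\]

The function $\phi_n$ is Lipschitz with constant $2n\Lambda_{2n}$. It is thus at least $1$ on $I_n$ if it exceeds $2$ on a suitable net of at most $5n\Lambda_{2n}$ points. Since $(2n)!\le4^n(n!)^2$, this fails with probability at most
\[
5n\Lambda_{2n}\frac{8^n}{n!}\le\frac{5n(16K^2)^n}{(n!)^{1/2}} .
\]
Choose $n_0$ so that the sum of these numbers over $n\ge n_0$ is less than $1$.
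\end{proof}

\subsection{A radial equation}
For $x\ne0$ let $\Pi(x)=I-x\otimes x/|x|^2$. Equations of the following type go back to \cite{GS56}.

\begin{lemma}\label{lem.radial}
Let $\beta:(0,1]\to[0,1/2]$ be continuous, and let $A=I-\beta(|x|)\Pi(x)$. There is a solution $u\in H^1(B(0,1))$ of $\diver(A\nabla u)=0$ with $\an{\nabla u}{B(0,1)}\le C(d)$ and
\[
\an{\nabla u}{B(0,r)}\ge\exp\Big(\frac12\int_r^1\frac{\beta(t)}t\,dt-\frac14\Big)\qquad(0<r\le1).
\]
\end{lemma}

\begin{proof}
Consider the equation
\begin{equation}\label{eq.Riccati}
rz'=(1-z)(d-1+z)-(d-1)\beta(r).
\end{equation}
Its right-hand side is positive at $z=1/2$ and nonpositive at $z=1$. So the interval $[1/2,1]$ is invariant as $r$ increases. Solve \eqref{eq.Riccati} on $[1/k,1]$ with $z(1/k)=1$, and let $k\to\infty$ along a subsequence. By the Arzel\`a--Ascoli theorem, we obtain a solution $z:(0,1]\to[1/2,1]$.

Put $v(r)=\exp(-\int_r^1z(t)t^{-1}dt)$ and $u(x)=v(|x|)x_1/|x|$. Then \eqref{eq.Riccati} is equivalent to
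\[
v''+\frac{d-1}rv'-\frac{(d-1)(1-\beta)}{r^2}v=0,
\]
which says that $\diver(A\nabla u)=0$ for $x\ne0$. Moreover, $|\nabla u|\le v(|x|)/|x|\le|x|^{-1/2}$. Hence $\an{\nabla u}{B(0,1)}\le C$, and a cutoff at the origin shows that $u$ is a weak solution in the whole ball.

By the divergence theorem,
\[
\fint_{B(0,r)}\partial_1u=\frac{v(r)}r=\exp\Big(\int_r^1\frac{1-z(t)}t\,dt\Big).
\]
Finally, \eqref{eq.Riccati} gives $d(1-z)\ge tz'+(d-1)\beta$. Divide by $td$, integrate over $(r,1)$, and use $z(1)-z(r)\ge-1/2$ and $d\ge2$.
\end{proof}

\subsection{The counterexample}
\begin{proof}[Proof of Theorem \ref{thm.sharp}]
Take $\e$ and $n_0$ from Lemma \ref{lem.random}. Let $\ell\ge2n_0$ and $n=\lfloor\ell/2\rfloor$. Equip $\T^{d\ell}$ with the metric
\[
\varrho(y,y')=\sum_{j=1}^\ell\dist(y_j-y_j',\Z^d),
\]
and put $Y(x)=(x/\e_1,\dots,x/\e_\ell)$. Apply \eqref{est.embed} with $t=|x-x'|_\infty$. This gives
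\[
\varrho(Y(x),Y(x'))\ge d^{-1/2}\min\{1,\Lambda_n|x-x'|\}\qquad\text{for }x,x'\in\overline\Omega .
\]

The matrix $G_n(x)=\min\{1,\Lambda_n|x|\}\Pi(x)$, with $G_n(0)=0$, is bounded by $1$ and is $C\Lambda_n$-Lipschitz. Therefore
\[
|G_n(x)-G_n(x')|\le C\varrho(Y(x),Y(x')).
\]
So $G_n$ defines a Lipschitz function on $Y(\overline\Omega)$. Extend its entries to $\T^{d\ell}$ by McShane's theorem and truncate them to $[-1,1]$. We obtain a symmetric matrix $\widetilde G_\ell$ with $\widetilde G_\ell(Y(x))=G_n(x)$ on $\overline\Omega$. Its norm and its Lipschitz constant for $\varrho$ are at most a number $C_d\ge1$ that depends only on $d$.

Let $c_0=\mu/(2C_d)$, and define
\[
B_0=I,\qquad B_\ell=0\quad(1\le\ell<2n_0),\qquad B_\ell=-c_0\delta_\ell\widetilde G_\ell\quad(\ell\ge2n_0).
\]
Then $\sum_{\ell\ge1}|B_\ell|\le1/2$. For $\ell\ge1$ we also have $|B_\ell|\le\delta_\ell/4$ and
\[
|B_\ell(y)-B_\ell(y')|\le\tfrac14\delta_\ell\min\{2,\varrho(y,y')\}\le\delta_\ell\,\varrho(y,y')^\tau .
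\]
By \eqref{cond.norm}, $(B_\ell)$ is admissible. In $\Omega$,
\[
A^\e(x)=I-\beta(|x|)\Pi(x),\qquad\beta(t)=c_0\sum_{\ell\ge2n_0}\delta_\ell\min\{1,\Lambda_{\lfloor\ell/2\rfloor}t\}\le\frac12 .
\]
Since $\log\Lambda_{\lfloor\ell/2\rfloor}\ge\frac1{12}\ell\log(\ell+1)$ for $\ell\ge2$,
\[
\int_r^1\frac{\beta(t)}t\,dt\ge c_0\sum_{\ell\ge2n_0}\delta_\ell\min\Big\{\log\Lambda_{\lfloor\ell/2\rfloor},\log\frac1r\Big\}\ge\frac{c_0}{12}W(r)-C(d,\mu,\nu).
\]
Lemma \ref{lem.radial} now gives the stated lower bound. If $W(0)=\infty$, then $W(r)\to\infty$ as $r\to0$ by monotone convergence, and so $\nabla u$ is unbounded.
\end{proof}

\end{document}
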